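\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dep}{depth}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}

\begin{document}
\title{Hyperbolic toral automorphisms have\\ connected Markov partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In dimension three and higher, Markov partitions of toral automorphisms usually have fractal boundaries, and the general constructions give no control of their components. We show that every hyperbolic toral automorphism has Markov partitions into arbitrarily small rectangles with connected interior. There is no need to pass to a power of the map. In dimension three the rectangles can be chosen as topological cubes. The proof resolves overlaps in a fixed order, along the pieces of a much finer level.
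\end{abstract}

\section{Overview}\label{intro}
A hyperbolic automorphism of the torus $\TT^d=\RR^d/\ZZ^d$ is given by an integer matrix $M$ with determinant $\pm1$ and without eigenvalues of modulus one. We write $\RR^d=E\times F$ and $M(x,y)=(\phi x,\psi y),$ where $\phi$ is expanding and $\psi$ is contracting. The components of $\gamma\in\ZZ^d$ are called $\gamma^u$ and $\gamma^s.$

A {\it Markov partition} is a finite family of rectangles $R_i=U_i\times V_i.$ The sides $U_i\subset E$ and $V_i\subset F$ are bounded, and each is the interior of its closure. The translates $R_i+\gamma$ are disjoint, their closures cover $\RR^d,$ and
\begin{equation}
MR_i\cap(R_j+\gamma)\neq\emptyset\quad\mbox{implies}\quad \phi U_i\supseteq U_j+\gamma^u\ \mbox{ and }\ \psi V_i\subseteq V_j+\gamma^s .
\label{markov}\end{equation}
Taking the union over the pairs $(j,\gamma)$ in \eqref{markov}, we get
\begin{equation}
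\overline{U_i}=\bigcup \phi^{-1}(\overline{U_j}+\gamma^u).
\label{gifs}\end{equation}
So the closed sides form a self-affine graph-directed construction \cite{MW} which fulfils the open set condition with the open sets $U_i.$

For $d=2,$ Adler and Weiss \cite{AW} found partitions into parallelograms. Sinai \cite{Si} and Bowen \cite{B70} proved existence for all $d,$ see the survey \cite{Ad}. For $d=3$ the boundaries are never piecewise smooth \cite{B78}, and for larger $d$ only in exceptional cases \cite{Ca}. Neither the general constructions nor the arithmetic ones \cite{KV,Pr} guarantee that a rectangle is connected, or that it has finitely many components.

Connectedness has been studied mainly for Rauzy fractals, where it can be tested for a given substitution \cite{ST} and is known for certain infinite families \cite{BJS}. The closest general result is due to Farrell and Jones \cite{FJ93}. Near any hyperbolic set they construct a Markov cell structure for {\it some power} of the map. To our knowledge, it has remained open, even for $d=3,$ whether $M$ itself always has a Markov partition with connected rectangles. We answer this question.

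\begin{Theorem}\label{main}
Every hyperbolic automorphism of $\TT^d$ has Markov partitions of arbitrarily small diameter in which all $U_i$ and $V_i$ are connected. The closed rectangles are locally connected continua.
\end{Theorem}

\begin{Theorem}\label{cube}
For $d=3,$ the closed rectangles can be chosen homeomorphic to a cube.
\end{Theorem}

The matrix need not be irreducible, diagonalizable, or of Pisot type. Every Anosov diffeomorphism of a torus is topologically conjugate to a hyperbolic automorphism \cite{Ma}, so both theorems carry over to these maps.

Our starting point is the paper of Bandt and Barnsley \cite{BB}, who turn an overlapping self-similar set of finite type into a graph-directed construction with the open set condition. Section \ref{basic} explains how we adapt their method. The tools are collected in Sections \ref{spheres} and \ref{markers}. Section \ref{const} contains the construction and Section \ref{prof} the proof of connectedness. The theorems are derived in Sections \ref{part} and \ref{three}.

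\section{The basic idea}\label{basic}
In \cite{BB} the pieces are ordered, and an overlap is given to the piece which comes first. Because of the finite type property, only finitely many shapes arise from the cuts. But the difference of two connected fractal tiles can have infinitely many components. We need tiles for which this never happens.

We begin with overlapping round balls and redraw their boundaries. The neighborhood of the boundaries is covered by small overlapping regions, which are treated in a fixed order. Again the first decision stands. Each region is divided into much smaller pieces, obtained by cutting contracted copies of the very tiles which we are constructing. An undecided piece copies the decision of a neighbor, so no islands are created. Where several boundaries cross, they are redrawn together.

Redrawing a boundary along a finer level is a known device for high powers of a map \cite{BM,FJ93,PS,So}. For certain rational maps, Rees \cite{Re} describes a way back from the power to the map. We avoid powers by placing the balls only near a set with long return times, as in Krieger's marker method \cite{Kr}. The directions $E$ and $F$ are treated separately, in the spirit of Putnam's $s/u$-bijective pairs \cite{Pu}.

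For a set $X,$ let $X^\circ$ denote the interior of the closure of $X.$ A {\it ring} is a family of sets closed under finite unions and differences. To avoid boundary points we work in a dense subset $G$ of $E.$ If $X$ is closed and open in $G,$ then $X^\circ\cap G=X.$

\begin{Proposition}\label{tame}
There are a dense set $G\subset E,$ invariant under $\phi^{\pm1}$ and under all translations by $\gamma^u,$ and nonempty bounded sets $A_1,...,A_p,$ closed and open in $G,$ with the following properties. Call the sets $\phi^{-k}(A_i+\gamma^u)$ the cells of level $k\in\ZZ.$
\begin{enumerate}
\item[(i)] Each $A_i$ lies in the ring generated by the cells of positive level.
\item[(ii)] If $X$ lies in the ring generated by all cells, $X^\circ$ has finitely many components.
\end{enumerate}
\end{Proposition}

The proof occupies the next four sections. We note that the vectors $\gamma^u$ are dense in $E.$ Otherwise $M$ would induce an expanding automorphism on the nontrivial quotient of $\TT^d$ by the closure of $F,$ which is impossible. So every point of $E$ lies in $X^\circ$ for arbitrarily small cells $X$ of positive level.

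\section{Spheres and chambers}\label{spheres}
Take Euclidean norms on $E$ and $F$ with $|\phi^{-1}x|\le\lambda|x|$ and $|\psi y|\le\lambda|y|,$ where $\lambda<1.$ On $\RR^d$ we use their maximum, scaled so that every point has distance less than 1 from $\ZZ^d.$ Let $e=\dim E$ and $R=50e.$ The elements of $\ZZ^d$ are called {\it indices.} An index $\gamma$ has an open ball, a sphere and a window:
\[ P_\gamma=B(\gamma^u,r_\gamma)\subset E,\qquad \Sigma_\gamma=\partial P_\gamma,\qquad Y_\gamma=B(\gamma^s,3)\subset F. \]
The radius $r_\gamma\in(10,11)$ depends only on $\gamma$ modulo $L\ZZ^d,$ where $L$ is so large that all nonzero vectors of $L\ZZ^d$ are longer than $R.$ In an index set of diameter at most $R$ the radii can be varied independently. By Sard's theorem we can choose them so that the spheres of every such set have independent normals at all common points. Periodicity and compactness give $\kappa\in(0,1)$ with the following property.
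\begin{enumerate}
\item[(S)] Suppose that the points $\gamma^s,\ \gamma\in S,$ have mutual distances at most $7e,$ and that all $\Sigma_\gamma,\ \gamma\in S,$ pass within distance $\kappa$ of $x.$ Then $S$ has at most $e$ elements. If a positive side is chosen for each of these spheres, there is a unit vector $v$ such that all signed distances from $x+tv$ to the spheres increase at rate at least $\kappa$ for $0\le t\le\kappa.$
\end{enumerate}

Two indices are {\it close} if $|\beta^s-\gamma^s|<7.$ A {\it clique} is a set $C$ of pairwise close indices. Its {\it chambers} are the components of $\bigcup_{\gamma\in C}P_\gamma\setminus\bigcup_{\gamma\in C}\Sigma_\gamma.$ The {\it pattern} of a chamber $K$ is $\{\gamma\in C\,|\,K\subseteq P_\gamma\}.$ Two chambers are {\it adjacent} if they lie on the two sides of a point which belongs to exactly one sphere of $C.$

Up to translation, the cliques produce only finitely many configurations near a chamber. By transversality, different chambers of $C$ with the same pattern have disjoint closures. We fix $\omega\in(0,\frac12)$ such that their distance always exceeds $3\omega.$

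For $\Delta>0,$ the {\it collar} of $\gamma$ is the closed $\Delta$-neighborhood of $\Sigma_\gamma.$ The {\it core} of a chamber of $C$ is its part outside the collars of all $\gamma\in C.$ Let $G$ be dense in $E,$ and consider any sets $A_\gamma\subseteq G$ such that
\begin{equation}
A_\gamma\ \mbox{ agrees with }\ P_\gamma\cap G\ \mbox{ outside the collar of }\gamma .
\label{near}\end{equation}
The {\it pattern} of a point $x\in G$ is $\{\gamma\in C\,|\,x\in A_\gamma\}.$ The {\it atom} $\hat K$ consists of the $x\in G$ with $\dist(x,K)<\omega$ which have the same pattern as $K.$

\begin{Proposition}\label{atoms}
If $\Delta$ is small enough, the following holds for all cliques.
\begin{enumerate}
\item[(a)] Every point with nonempty pattern lies in exactly one atom. Two such points with equal pattern and distance less than $\omega$ lie in the same atom.
\item[(b)] The core of $K$ is nonempty, connected, and contained in $\hat K^\circ.$
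\item[(c)] If $K,K'$ are adjacent, their cores lie in one component of $(\hat K\cup\hat K')^\circ.$
\end{enumerate}
\end{Proposition}

{\it Proof. } (a) Apply (S) to the spheres of $C$ within distance $\kappa$ of $x,$ with the sides prescribed by the pattern of $x.$ For $t=2\Delta/\kappa<\min(\kappa,\omega),$ the point $x+tv$ lies in a chamber with this pattern. The rest follows from the choice of $\omega.$

(b) The closure of $K$ is a compact connected manifold with corners. A partition of unity gives a vector field which increases the distances to all nearby spheres. For small $\Delta,$ its flow keeps the core inside the core and pushes every path of $K$ into the core. The inclusion follows from \eqref{near}.

(c) Fix a ball of radius less than $\omega$ around a point between $K$ and $K',$ with closure meeting only one sphere. For small $\Delta$ it meets both cores and only one collar. Then it lies in $(\hat K\cup\hat K')^\circ.$ \hfill$\Box$\vspace{1ex}

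Now we fix the constants. Let $q=11^e\cdot{\rm card}\{\gamma\,|\ |\gamma|\le R\}.$ For $\delta>0$ put
\begin{gather*}
\Delta=5q\delta,\qquad \tau=2\Delta/\kappa,\qquad \eta=\kappa\delta/2,\\
\Delta_c=\Delta+5\delta(q+1-c)\ \mbox{ for } c=1,...,q,\qquad \Delta_0=\Delta_1+\tau+5\delta .
\end{gather*}
Choose $\delta$ so small that Proposition \ref{atoms} holds and $\Delta_0<\min(\kappa,\omega/2).$ Then choose $n$ with $2R\lambda^n<\eta.$

\section{Markers and blocks}\label{markers}
The next statement is a variant of the topological towers in \cite{BC}. General position is used as in \cite{Li}.

\begin{Proposition}\label{marker}
There is a nonempty compact set $Z\subset\TT^d$ with $Z\cap M^kZ=\emptyset$ for $k=1,...,n,$ such that $W=\{z\,|\,M^kz\notin Z\mbox{ for all }k\ge1\}$ is contained in finitely many compact discs parallel to $F.$
\end{Proposition}

{\it Proof. } Let $O$ be a small open neighborhood of the finite set of points with period at most $n.$ A point whose forward (backward) orbit stays in $O$ lies on the local stable (unstable) disc of one of these points. So only countably many orbits are outside $O$ at only finitely many times. Call these orbits and all periodic orbits special.

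For a generic continuous function $h:\TT^d\to\RR,$ the special orbits contain no zero of $h,$ and no orbit contains more than $d$ zeros. Indeed, consider a closed cube and $d+1$ times at which its images are disjoint. A map from the cube to $\RR^{d+1}$ can be perturbed so that it omits 0. Thus the $h$ whose values at these times have no common zero on the cube form an open dense set. Countably many cubes suffice, and Baire's theorem applies.

Using sets $\{h>0\},$ we cover $\TT^d\setminus O$ by open sets $O_1,...,O_s,$ each disjoint from its first $n$ images, whose boundaries meet every orbit in a finite set and miss the special orbits. Let
\[ Z_1=O_1,\qquad Z_{i+1}=Z_i\cup\Big(O_{i+1}\setminus\bigcup_{|k|\le n}M^kZ_i\Big). \]
Then $Z_s$ is disjoint from its first $n$ images, and the $M^kZ_s$ with $|k|\le n$ cover $\TT^d\setminus O.$ The boundary of $Z_s$ also meets every orbit in a finite set and misses the special ones. A non-special orbit meets $Z_s$ infinitely often. So the orbit of every point outside $O$ meets the interior of $Z_s.$ By compactness there are a compact $Z\subset Z_s$ and a number $N$ such that the $M^kZ$ with $|k|\le N$ cover $\TT^d\setminus O.$ For $z\in W$ we get $M^kz\in O$ for all $k>N.$ \hfill$\Box$\vspace{1ex}

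We enlarge the torus by a factor $m,$ a multiple of $L,$ and consider $Z$ and $W$ as subsets of $\RR^d$ with period lattice $\Lambda=m\ZZ^d.$ The balls keep their size. We take $m$ so large that
\begin{enumerate}
\item[(M1)] the $10R$-neighborhood of $Z$ is disjoint from its images under $M,...,M^n,$
\item[(M2)] points of $W$ with distance at most $R$ have the same $E$-coordinate.
\end{enumerate}
An index $\gamma$ is {\it active} if $\dist(\gamma,Z)<5R$ and there is no point $(x,\gamma^s)\in W$ with $\dist(x,\Sigma_\gamma)\le1.$ Sets $A_\gamma$ will be constructed only for active indices.

Let $G$ be the set of $x\in E$ for which the forward orbit of $(x,0)$ is dense modulo $\Lambda,$ and no $\phi^kx,\ k\in\ZZ,$ lies on the boundary of a collar. This set is residual, and invariant under $\phi^{\pm1}$ and under translation by $\beta^u$ for $\beta\in\Lambda.$

For a nonempty bounded set $Y\subset F$ we define the clique
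\[ C(Y)=\{\gamma\mbox{ active}\,|\ Y\subseteq Y_\gamma\}. \]
A chamber $K$ of $C(Y)$ is {\it usable for $Y$} if $\diam Y<1$ and $\dist(K\times Y,Z)<3R.$ A {\it $Y$-block of level $k\ge1$} is a set $\phi^{-k}\hat K$ where $K$ is usable for $\psi^kY.$ For $x\in G,$ let $\dep(x,Y)$ be the least $k\ge1$ for which $\phi^kx$ lies in the core of a chamber usable for $\psi^kY.$ Usability and depth do not depend on the sets $A_\gamma.$

\begin{Proposition}\label{blocks}
Assume \eqref{near} for all active indices.
\begin{enumerate}
\item[(a)] If $\dist((x,y),Z)<4R,$ there is an active $\gamma$ with $|\gamma^s-y|<1$ and $B(x,4)\subset P_\gamma.$
\item[(b)] If $K$ is usable for $Y\subseteq Y'$ and $\diam Y'<1,$ then $K$ lies in a chamber $K'$ usable for $Y'.$ The core and atom of $K$ lie in those of $K'.$
\item[(c)] Let $y\in Y,$ $\diam Y<1$ and $\dist((x,y),Z)<2R.$ The chambers of $C(Y)$ which meet $B(x,1)$ are usable and form a connected graph under adjacency. Their atoms cover $G\cap B(x,\frac12).$
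\item[(d)] Let $\gamma$ be active and $Y\subseteq B(\gamma^s,7e).$ A $Y$-block which meets $B(\gamma^u,13)$ has level greater than $n$ and diameter less than $\eta/4.$
\item[(e)] The depth is finite. If $0\le j<\dep(x,Y),$ and $\gamma$ is active with $\phi^jx\in B(\gamma^u,13)$ and $\psi^jY\subseteq Y'\subseteq B(\gamma^s,7e),$ then $\dep(\phi^jx,Y')\le\dep(x,Y)-j.$
\end{enumerate}
\end{Proposition}

{\it Proof. } (a) By (M2), all points of $W$ within distance 20 of $(x,y)$ have the same $E$-coordinate $w.$ Choose $x'$ with $|x'-x|\le5$ such that $|x'-w|\le6$ or $|x'-w|\ge16.$ If there is no $w,$ let $x'=x.$ Any index at distance less than 1 from $(x',y)$ will do.

(b) We have $C(Y')\subseteq C(Y).$ By (a), one ball of $C(Y')$ meets $K,$ and hence contains it. So $K$ lies in a chamber of $C(Y').$ The rest follows from the definitions.

(c) By (a), $B(x,4)$ lies in a ball of $C(Y).$ The pairwise intersections of the spheres have codimension two and do not disconnect $B(x,1).$ The last assertion follows from Proposition \ref{atoms}(a).

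(d) For the block $\phi^{-k}\hat K$ there is $z\in\phi^{-k}K\times Y$ with $\dist(M^kz,Z)<3R.$ Since $|z-\gamma|<R,$ we have $\dist(z,Z)<6R,$ and (M1) gives $k>n.$ Atoms have diameter less than 23.

(e) Take $(x_0,y_0)\in Z$ and the clique of all $\gamma$ with $|\gamma^s-y_0|<\frac72.$ One of its chambers has $x_0$ in its closure. For $y\in Y,$ the orbit of $(x,y)$ enters the product of its core with $B(y_0,\frac12)$ infinitely often modulo $\Lambda.$ Together with (a), this shows that the depth $k$ is finite. In the second assertion $k-j>n$ by (d). Thus $\diam\psi^{k-j}Y'<1,$ and (b) applies. \hfill$\Box$\vspace{1ex}

The {\it $Y$-piece} of $x\in G$ is the $Y$-block of lowest level which contains $x.$ We record it as a pair $(k,K).$ To find this pair, it suffices to know whether $\phi^jx\in A_\beta$ for $1\le j<\dep(x,Y)$ and $\beta\in C(\psi^jY).$

\section{Combinatorial construction of the cells}\label{const}
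All choices in this section, including the orders used to break ties, are made in advance and periodically with respect to $\Lambda.$\vspace{1ex}

{\bf Tasks. } For each active $\gamma$ take a maximal $\delta$-separated subset of its collar. For its points $a,$ the pairs $(a,\gamma)$ are called {\it sites.} Two sites $(a,\gamma),(b,\beta)$ are in conflict if $|a-b|\le5\delta$ and $|\gamma^s-\beta^s|\le14e.$ A site is in conflict with fewer than $q$ others, and not with its own translates. So we can color the sites periodically with $1,...,q$ such that conflicting sites have different colors.

Each site $(a,\gamma)$ defines two {\it tasks,} one with the color of the site and one with color 0. For a task $T$ of color $c,$ consider the active indices whose spheres pass within distance $\Delta_c$ of $a,$ and join the close pairs. Let $S_T$ be the component of $\gamma$ in this graph. We say that $T$ {\it involves} the members of $S_T.$ By (S) there is no connected subset with $e+1$ members, so $S_T$ has at most $e.$ Put
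\[ y_T=\gamma^s\qquad\mbox{and}\qquad Y_T=\bigcup_{\beta\in S_T}Y_\beta,\qquad\mbox{so that }\ \diam Y_T<7e. \]

For $c\ge1,$ the {\it region} $Q_T$ is the closed ball of radius $2\delta$ around $a.$ For $c=0$ it is the segment $\{a+tv\,|\ \delta\le t\le\tau\}.$ Here $v$ is given by (S), with sides chosen so that $a$ has nonnegative signed distances. Thus $a+tv$ has distance at least $\kappa t$ from the spheres of $S_T.$ Let $N_T$ be the open $\eta$-neighborhood of $Q_T.$ Our constants give three properties.
\begin{enumerate}
\item[(T1)] $N_T$ has diameter less than $\omega,$ and at most $5\delta$ if $c\ge1.$ It lies within distance $\frac12$ of $\Sigma_\beta$ for each $\beta\in S_T.$
\item[(T2)] If an active $\beta\notin S_T$ is close to a member of $S_T,$ then $N_T$ misses the collar of $\beta.$
\item[(T3)] Let $T'\ne T$ have colors $c'\le c,$ where $c\ge1.$ If $S_{T'}$ meets $S_T$ and $N_{T'}$ meets $N_T,$ then $c'<c$ and $S_T\subseteq S_{T'}.$
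\end{enumerate}
For (T3), note that the sites are in conflict if $c'\ge1,$ so $c'<c.$ In every case the distance of their points is at most $\Delta_{c'}-\Delta_c.$ Hence the connected set $S_T$ lies in the graph which defines $S_{T'}.$\vspace{1ex}

{\bf Samples. } For $x\in Q_T$ we have $(x,y_T)\notin W,$ since the index of the site is active. Let $k(x)$ be the least $k\ge1$ with $\dist(M^k(x,y_T),Z)<2R.$ This number exceeds $n$ by (M1), and it is bounded on the compact set $Q_T.$ For each $x\in Q_T$ and $k=k(x),$ list the pairs $(k,K)$ where $K$ is a chamber of $C(\psi^kY_T)$ meeting $B(\phi^kx,1).$ The whole list is finite. For each listed pair choose a {\it sample} $z\in G$ with $\phi^kz$ in the core of $K.$ Then $\dep(z,Y_T)\le k.$

The {\it pieces of $T$} are the $Y_T$-pieces of its samples. Two of them are {\it neighbors} if they come from samples of adjacent chambers of the same level. The {\it domain} $D_T$ consists of the points of $G$ whose $Y_T$-piece is a piece of $T.$ By Proposition \ref{blocks}(d), all pieces of $T$ lie in $N_T.$\vspace{1ex}

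{\bf Labels. } Each piece of $T$ gets a subset of $S_T$ as its label. The {\it ideal label} of a point $x$ is $\{\beta\in S_T\,|\,x\in P_\beta\}.$ If $T$ has color 0, the ideal label is constant on $N_T,$ and all pieces get this label. The other tasks are treated in the order of their colors, in three steps.
\begin{enumerate}
\item If a sample lies in the domain of a task $T'$ of smaller color with $S_{T'}\supseteq S_T,$ its piece inherits the label which the sample has there, restricted to $S_T.$
\item As long as some unlabelled piece has a labelled neighbor, the first such piece copies the label of its first labelled neighbor.
\item Any remaining piece gets the ideal label of one of its samples.
\end{enumerate}
Induction on the color $c,$ using (T1), shows:
\begin{equation}
\mbox{for $x\in N_T,$ each label of $T$ is the ideal label of a point within distance $5c\delta\le\Delta$ of $x.$}
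\label{drift}\end{equation}

{\bf The rule. } Let $\gamma$ be active and $x\in G\cap B(\gamma^u,13).$ If $x$ lies in the domain of a task involving $\gamma,$ take the first such task, and put $x$ into $A_\gamma$ if and only if $\gamma$ belongs to the label of the piece of $x.$ Otherwise let $(k,K)$ be the $Y_\gamma$-piece of $x,$ and put $x$ into $A_\gamma$ if and only if $\phi^{-k}K$ meets $P_\gamma.$ There are no other points in $A_\gamma.$\vspace{1ex}

Outside the collar, this rule reproduces $P_\gamma,$ by \eqref{drift} and since pieces are small. So we impose \eqref{near} from the start and need the rule only for {\it queries,} that is, for pairs $(x,\gamma)$ with $\gamma$ active and $x\in G$ in its collar. The rule is recursive, because pieces depend on the sets $A_\beta.$ We say that the query $(x,\gamma)$ {\it refers to} the query $(\phi^jz,\beta)$ if
\[ 1\le j<\dep(z,Y)\quad\mbox{and}\quad\beta\in C(\psi^jY), \]
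where either $z=x$ and $Y=Y_\gamma$ (first kind), or $z$ is a sample of a task $T$ involving $\gamma$ and $Y=Y_T$ (second kind). Only finitely many tasks involve $\gamma,$ and they inherit only from each other. By Proposition \ref{blocks}(e) with $j=0,$ passing to the larger window of another such task does not increase the depth. Thus the answer to a query is determined by the answers to the queries to which it refers.

\begin{Proposition}\label{stop}
There is no infinite chain of references. So the rule defines sets $A_\gamma.$ They are closed and open in $G,$ and $A_{\gamma+\beta}=A_\gamma+\beta^u$ for $\beta\in\Lambda.$
\end{Proposition}

{\it Proof. } By Proposition \ref{blocks}(e), a reference of the first kind decreases $\dep(x,Y_\gamma).$ So an infinite chain contains infinitely many references of the second kind. Suppose the $i$-th of them starts at a query with index $\gamma_i$ and uses the sample $z_i$ of a task $T_i,$ listed for the point $x_i\in Q_{T_i}.$ Let $w_i=(x_i,y_{T_i}).$ Again by (e), the next reference of the second kind starts at a query $(\phi^{j_i}z_i,\gamma_{i+1})$ with
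\[ 1\le j_i<k(x_i)\qquad\mbox{and}\qquad \psi^{j_i}Y_{T_i}\subseteq Y_{\gamma_{i+1}}\subseteq Y_{T_{i+1}}. \]
We have $|\phi^{j_i}z_i-\phi^{j_i}x_i|\le23,$ and both $\phi^{j_i}z_i$ and $x_{i+1}$ lie in $B(\gamma_{i+1}^u,12).$ Hence $|w_{i+1}-M^{j_i}w_i|<R.$ All $w_i$ lie within $6R$ of $Z,$ so $j_i>n$ by (M1).

The points $M^jw_i$ with $1\le j\le j_i$ have distance at least $2R$ from $Z,$ by the definition of $k(x_i).$ They form a pseudo-orbit with jumps smaller than $R$ which are more than $n$ steps apart. Put
\[ x^*=x_1+\sum_{i\ge1}\phi^{-(j_1+...+j_i)}(x_{i+1}-\phi^{j_i}x_i). \]
The orbit of $(x^*,y_{T_1})$ follows the pseudo-orbit within $R/(1-\lambda^n)<2R.$ Thus $(x^*,y_{T_1})\in W.$ But $|x^*-x_1|<\eta,$ so $x^*\in N_{T_1}.$ By (T1), the index of the site of $T_1$ is not active, a contradiction.

Membership in $A_\gamma$ is locally constant on $G,$ by induction on $\dep(x,Y_\gamma).$ Indeed, the finitely many memberships which determine the pieces of $x$ are locally constant, and by Proposition \ref{atoms}(a) so are the pieces. Periodicity follows from $M\Lambda=\Lambda.$ \hfill$\Box$

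\section{Proof of connectedness}\label{prof}
First we check that the different levels fit together.

\begin{Proposition}\label{fit}
\begin{enumerate}
\item[(a)] If $\gamma\in C(Y),$ each $Y$-block is contained in $A_\gamma$ or disjoint from it. For any $Y,$ two $Y$-blocks are nested or disjoint.
\item[(b)] $D_T$ contains all points of $G$ in a neighborhood of $Q_T.$ The pieces of $T$ form a connected graph under the neighbor relation, and step 3 is never used.
\item[(c)] If $T$ is any task involving $\gamma$ and $x\in D_T,$ then $x\in A_\gamma$ if and only if $\gamma$ belongs to the label of the piece of $x$ in $T.$
\end{enumerate}
\end{Proposition}

{\it Proof. } (a) Assume the first assertion for levels less than $k.$ Let $X$ be a $Y$-block of level $k$ which meets a $Y$-block $X'$ of level $j<k.$ Then $\phi^jX$ is a $\psi^jY$-block of level $k-j.$ Its points have the same pattern with respect to $C(\psi^jY),$ and its diameter is less than $\omega$ by Proposition \ref{blocks}(d). So $X\subseteq X'.$ In particular, for every $Y,$ all points of a $Y$-block of level $k$ have the same $Y$-piece.

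Now let $\gamma\in C(Y),$ and let $X$ meet $A_\gamma.$ Then $k>n.$ By Proposition \ref{blocks}(b), $X$ lies in a $Y'$-block of level $k$ whenever $Y'=Y_\gamma$ or $Y'=Y_T$ with $T$ involving $\gamma.$ The rule uses only the $Y'$-pieces of a point, so $X\subseteq A_\gamma.$

(b) By Proposition \ref{blocks}(c), the blocks listed for $x\in Q_T$ cover all points of $G$ near $x.$ By (a), each lies in the piece of its sample. These pieces form a connected graph. The graphs for $x$ and for points near $x$ share a piece, and $Q_T$ is connected. This proves the first two assertions.

Let $T$ have positive color. If one of its pieces meets the domain of a task $T'$ of smaller color with $S_{T'}\cap S_T\neq\emptyset,$ then $Y_T\subseteq Y_{T'}$ by (T3). By (a) and Proposition \ref{blocks}(b), the piece lies in a single piece of $T',$ and it is labelled in step 1. This happens at least once, since the segment of color 0 of the same site starts inside $Q_T.$ So step 2 reaches all other pieces.

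(c) We show by induction on the larger color that two tasks involving $\gamma$ give the same answer on their common domain. Tasks of color 0 give the ideal answer. Otherwise the colors differ by (T3). As just shown, the piece of the later task inherits its label from a task of smaller color whose domain contains the whole piece. The induction hypothesis applies to this task. \hfill$\Box$

\begin{Proposition}\label{conn}
For each clique $C$ of active indices and each chamber $K$ of $C,$ the set $\hat K^\circ$ is connected.
\end{Proposition}

{\it Proof. } Let $H(K)$ be the component of $\hat K^\circ$ which contains the core. It suffices to show that every $x\in\hat K$ lies in $H(K).$ If $x$ is in no collar of $C,$ it is in the core. Otherwise $(x,\gamma)$ is a query for some $\gamma\in C.$ We use induction along the references, for all cliques containing $\gamma$ at once.

For a piece $X=\phi^{-j}\hat K'$ write $H(X)=\phi^{-j}H(K').$ This is a connected subset of $X^\circ.$ The induction hypothesis gives
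\begin{equation}
z\in H(X)\quad\mbox{where $X$ is the $Y_{T'}$-piece of $z,$}
\label{hyp}\end{equation}
if $z=x$ and $T'$ involves $\gamma,$ and also if $z$ is a sample of a task $T$ with $\gamma\in S_T\subseteq S_{T'}.$ Indeed, either $\phi^jz$ is in the core of $K',$ or $j<\dep(z,Y_{T'})$ and $\phi^jz$ is in the collar of some $\beta\in C(\psi^jY_{T'}).$ In the second case $(x,\gamma)$ refers to $(\phi^jz,\beta).$

Let $T$ involve $\gamma.$ On a piece of $T,$ membership in $A_\beta$ is given by the label if $\beta\in C\cap S_T.$ If $\beta\in C\setminus S_T,$ it is constant on $G\cap N_T$ by (T2). So by (T1), if a piece of $T$ meets $\hat K,$ then all pieces of $T$ with the same label are contained in $\hat K.$

Suppose $X,X'\subseteq\hat K$ are neighbors in $T.$ By Proposition \ref{atoms}(c), the two samples which make them neighbors lie in one component of $(X\cup X')^\circ.$ By \eqref{hyp}, $H(X)$ and $H(X')$ lie in the same component of $\hat K^\circ.$

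We claim that $H(X)\subseteq H(K)$ for every piece $X\subseteq\hat K$ of a task $T$ involving $\gamma.$ We follow the order in which the labels were given.

If $T$ has color 0, all its pieces lie in $\hat K$ and are linked by neighbors. The far end of the segment $Q_T$ has distance at least $\kappa\tau=2\Delta$ from the spheres of $S_T.$ By (T2), a sample listed for this end is outside all collars of $C,$ hence in the core of $K.$ The claim follows from \eqref{hyp}.

If $X$ inherited its label from a piece $X'$ of an earlier task, then $X'\subseteq\hat K.$ The sample used in step 1 lies in $H(X)\cap H(X')$ by \eqref{hyp}. If $X$ copied the label of a neighbor $X',$ then again $X'\subseteq\hat K.$ In both cases the claim passes from $X'$ to $X.$

Finally, $x$ lies in the region of a task involving $\gamma,$ since the sites are $\delta$-dense in the collar. For its piece $X$ in this task we get $x\in H(X)\subseteq H(K).$ \hfill$\Box$\vspace{1ex}

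{\it Proof of Proposition \ref{tame}. } The $A_\gamma$ form finitely many classes modulo $\Lambda.$ After scaling by $1/m,$ representatives of the classes will be $A_1,...,A_p.$ We keep the present scale for the proof.

(i) A bounded subset of $G$ belongs to the ring if it agrees with some member of the ring near each point of $E.$ To see this, cover its closure by finitely many small cells. Near a point outside the collar, $A_\gamma$ is full or empty. For $x$ in the collar there is $k>n$ with $M^k(x,\gamma^s)\in Z,$ since $\gamma$ is active. By Propositions \ref{blocks}(c) and \ref{fit}(a), $A_\gamma$ agrees near $x$ with a finite union of $Y_\gamma$-blocks of level $k.$ By Proposition \ref{atoms}(a), each block agrees locally with a member of the ring generated by the cells of level $k.$

(ii) Let $X$ be built from the cells $\phi^{-k_i}A_{\gamma_i},\ i=1,...,r.$ We show that the points of $G$ near any $x\in E$ are covered by finitely many sets $X'$ such that $X'^\circ$ is connected and dense in $\overline{X'},$ and $X'$ is contained in or disjoint from each of the $r$ cells. By compactness, $X$ is then a finite union of such sets, and (ii) follows.

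If each of the cells is full or empty near $x,$ take a small ball. Otherwise, after applying a power of $\phi,$ we may assume $k_1=0$ and $x\in\partial A_{\gamma_1}^\circ.$ Let $y=\gamma_1^s.$ Suppose that $\phi^kx\in\partial A_\gamma^\circ$ and $\psi^ky\in Y_\gamma$ for an active $\gamma,$ as is the case for $k=0.$ There is $j>n$ with $M^j(\phi^kx,\gamma^s)\in Z.$ The $Y_\gamma$-blocks of level $j$ cover $G$ near $\phi^kx,$ but by Proposition \ref{fit}(a) no single one does. So $\phi^{k+j}x\in\partial A_\beta^\circ$ for some $\beta\in C(\psi^jY_\gamma),$ and the argument can be repeated. Hence $\dist(M^k(x,y),Z)<3$ for arbitrarily large $k.$

Take such a $k,$ so large that all $Y_i=\psi^{k-k_i}Y_{\gamma_i}$ lie in $B(\psi^ky,\frac14).$ Then $C=\bigcup_iC(Y_i)$ is a clique. Consider its chambers $K$ which meet $B(\phi^kx,1).$ By Proposition \ref{blocks}(a), their atoms cover $G$ near $\phi^kx,$ and each $K$ lies in a chamber usable for $Y_i,$ for every $i.$ By Propositions \ref{fit}(a) and \ref{conn}, the sets $X'=\phi^{-k}\hat K$ are as required. \hfill$\Box$

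\section{From cells to rectangles}\label{part}
{\it Proof of Theorem \ref{main}. } We return to the lattice $\ZZ^d.$ Let ${\cal A}$ be the ring generated by the cells of Proposition \ref{tame}. The same proposition for $M^{-1}$ gives a dense set $G'\subset F$ and a ring ${\cal A}'.$

The {\it offset} of the cell $\phi^{-k}(A_i+\gamma^u)$ from $y\in F$ is $|\psi^ky-\gamma^s|.$ By (i), there are $N$ and $b$ such that each $A_i$ is built from cells $\phi^{-j}(A_{i'}+\beta^u)$ with $1\le j\le N$ and $|\beta^s|\le b.$ So a cell of level $k$ and offset $t$ is built from cells of levels $k+1,...,k+N$ and offset at most $\lambda t+b.$ Call a cell {\it near $y$} if its offset is at most $1+b/(1-\lambda).$ Repeating the substitution, we find for each $A\in{\cal A}$ and each bounded set of points $y$ a number $\ell$ such that
\begin{equation}
A\mbox{ lies in the ring generated by the cells near $y$ of levels }1,...,\ell .
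\label{fin}\end{equation}

Cover $G\times G'$ by the $\ZZ^d$-translates of finitely many small products $A\times A'$ with $A\in{\cal A}$ and $A'\in{\cal A}'.$ Order these products, and remove from each one the translates of the earlier ones. What remains is a finite disjoint union of products. This gives a periodic partition ${\cal P}$ of $G\times G'$ into small products. We cut each member $A\times A'$ further by the finitely many cells of level 0 which meet $A$ and are near some $y\in A',$ and do the same for the other factor. Choose $\ell$ so that \eqref{fin} holds for all $A\times A'\in{\cal P}$ and $y\in A',$ and likewise with the roles of $E$ and $F$ exchanged. This is possible by periodicity.

Let $z=(x,y)$ and $z'=(x',y)$ be points of $G\times G'.$ Suppose $M^kz$ and $M^kz'$ lie in the same member of ${\cal P}$ for $k=1,...,\ell.$ Then $x$ and $x'$ belong to the same cells near $y$ of these levels. By \eqref{fin}, $z$ and $z'$ lie in the same member of ${\cal P}.$

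Let ${\cal R}$ be the common refinement of the $M^k{\cal P}$ with $|k|\le\ell.$ It consists of products with factors in ${\cal A}$ and ${\cal A}',$ finitely many modulo $\ZZ^d.$ Apply the last paragraph to $M^{-\ell}z$ and $M^{-\ell}z'.$ It shows that $z,z'$ lie in the same member of ${\cal R}$ whenever $Mz,Mz'$ do. Together with the symmetric statement, we get for members of ${\cal R}$:
\begin{equation}
M(A\times A')\cap(\tilde A\times\tilde A')\ne\emptyset\quad\mbox{implies}\quad\phi A\supseteq\tilde A\ \mbox{ and }\ \psi A'\subseteq\tilde A'.
\label{mr}\end{equation}
So the rectangles $A^\circ\times A'^\circ$ form a Markov partition. By (ii), their sides have finitely many components. Each component is the interior of its closure. We replace every rectangle by the products of these components. This preserves \eqref{markov}, since a connected subset of a side lies in one component.

By \eqref{gifs}, $\overline{U_i}$ is a finite union of arbitrarily small continua, and the same holds for $\overline{V_i}.$ By Sierpi\'nski's criterion \cite[\S 50]{Ku}, a continuum with this property is locally connected. \hfill$\Box$

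\section{Dimension three}\label{three}
{\it Proof of Theorem \ref{cube}. } Replacing $M$ by $M^{-1}$ if necessary, we assume $\dim E=2.$ We start with ${\cal R}$ and split only the first factors. This gives rectangles $U\times A'$ with $U$ open and connected, $\diam U<\varepsilon,$ and $A'\in{\cal A}'.$ Such a rectangle lies {\it over} $y$ if $y\in A'.$

The locally connected continuum $\overline U$ has no cut point, since $U$ minus a point is connected and dense in it. Every complementary domain of such a plane continuum is bounded by a Jordan curve \cite[\S 61]{Ku}. Call the open disc inside the outer boundary of $\overline U$ the {\it hull} of $U.$ The sides of the rectangles over $y\in G'$ are connected and disjoint, so their hulls are nested or disjoint. The maximal hulls form a tiling ${\cal T}(y)$ of $E.$ By \eqref{mr}, $\phi^{-1}{\cal T}(\psi y)$ refines ${\cal T}(y).$

The {\it environment} of $J\in{\cal T}(y)$ is the finite set of rectangles over $y$ whose side $U$ has distance less than $\varepsilon$ from $J.$ It determines the fact that $J$ is a maximal hull. For given $J,$ the points $y$ with a given environment form a set $V\in{\cal A}'.$ The products $J\times V^\circ$ are disjoint, their closures cover $\RR^3,$ and there are finitely many modulo $\ZZ^3.$

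Suppose that $M(J\times V)$ meets $\tilde J\times\tilde V.$ Then $\phi^{-1}\tilde J\subseteq J.$ Let $y\in V.$ A rectangle over $\psi y$ whose side is within $\varepsilon$ of $\tilde J$ meets the image of a rectangle in the environment of $J.$ By \eqref{mr}, it lies over all points of $\psi V.$ Hence $\psi V\subseteq\tilde V,$ and we have a Markov partition. Each $V^\circ$ is a finite union of intervals. After splitting into these intervals, every closed rectangle is the product of a closed disc and a closed interval. \hfill$\Box$\vspace{1ex}

We have not shown that the rectangles can be cubes for $d\ge4,$ and we have not treated Anosov diffeomorphisms of other manifolds. The construction also gives no useful bound for the number of rectangles.

\end{document}
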